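\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cupdot}{\mathbin{\dot{\cup}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pun}{\mathrm{Pun}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Zg}{\mathrm{Zg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title[Kaplansky decompositions of Polish modules: a short proof]{A short proof of the structure theorem for Polish modules with a Kaplansky decomposition}
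\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Paolini and Shelah proved that, over a countable ring, a direct sum of countable modules carries a Polish module topology exactly when it has the form $B\oplus M^\omega$, with $B$ and $M$ countable and $M$ $\Sigma$-algebraically compact. They also identified the summand $M^\omega$ in terms of the Ziegler spectrum. We give a short proof of their theorem in its full form. The descending chain condition comes from summing one series, and holds with no restriction on the size of the summands. The indecomposable summands and their multiplicities come from choosing one generic solution of a finite system of linear equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Polish topology puts severe limits on how freely a group can be assembled from small pieces. By a theorem of Dudley~\cite{Dudley}, an uncountable free or free abelian group has no Polish group topology; see also Solecki~\cite{Solecki} and Shelah~\cite{Shelah}. Paolini and Shelah~\cite{PS} studied the same question for graph products of groups, which include direct sums.

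Module theorists met a similar phenomenon in direct products. Chase~\cite{Chase60,Chase62} showed that decomposing a large product into small summands forces a descending chain condition (DCC). His diagonal argument later became a standard route to $\Sigma$-algebraic compactness, that is, to the DCC on pp-definable subgroups; see~\cite{ZH} and the survey~\cite{HZ}.

Recently, Herzog, Paolini and Shelah~\cite{HPS} determined the Polish modules over a countable ring $R$ that have a \textbf{Kaplansky decomposition}, meaning a direct-sum decomposition into countable modules. We derive their theorem from two statements, each with a short direct proof. Following~\cite{HPS}, call a module \textbf{Polish unlimited} if every pp-pair has index $1$ or uncountable index in it. The other terms used below are recalled in Sections~\ref{sec_prelim} and~\ref{sec_polish}.

The first statement is the DCC criterion \cite[Theorem~1.1]{HPS}, freed of the hypothesis that the summands be countable.

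\begin{theorem}\label{thm_dcc}
Let $A=\bigoplus_{i\in I}A_i$ be any direct-sum decomposition of a Polish $R$-module. There is a countable $I_0\subseteq I$ such that, for every countable $I_1$ with $I_0\subseteq I_1\subseteq I$, the module $U=\bigoplus_{i\in I\setminus I_1}A_i$ is Polish unlimited and $\Sigma$-algebraically compact.
\end{theorem}

The second statement identifies such a summand when its complement is countable. For a closed subset $\cC$ of the Ziegler spectrum $\Zg(R)$, let $M_\cC$ be the direct sum of its points, each taken once.

\begin{theorem}\label{thm_mult}
Let $A=B\oplus U$ be a Polish $R$-module, where $B$ is countable and $U$ is Polish unlimited and $\Sigma$-algebraically compact. Then $U\cong(M_\cC)^{(\cont)}$ for $\cC=\Cl(U)$.
\end{theorem}

Together they give the structure theorem.

\begin{theorem}[Main Theorem; {\cite[Theorems~1.3 and~5.1]{HPS}}]\label{thm_main}
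Let $A=\bigoplus_{i\in I}A_i$ be a Kaplansky decomposition of an $R$-module. A Polish $R$-module topology on $A$ exists if and only if, for some partition $I=I_1\cupdot I_2$ and some totally transcendental closed set $\cC\subseteq\Zg(R)$:
\begin{enumerate}[(1)]
\item $B=\bigoplus_{i\in I_1}A_i$ is a bin of $A$ or, equivalently, a countable elementary submodule with $A/B\models\Th_\Pun(A)$ (in particular, $I_1$ is countable);
\item $U=\bigoplus_{i\in I_2}A_i$ is isomorphic to $(M_\cC)^{(\cont)}$.
\end{enumerate}
Whenever (1) and (2) hold, $\cC=\Cl(\Th_\Pun(A))$ and $U\cong(M_\cC)^\omega$. Thus $\cC$ and the isomorphism type of $U$ depend only on the module $A$.
\end{theorem}

The only earlier proof known to us is that of~\cite{HPS}. There, the DCC is obtained by constructing $\aleph_1$ elementarily equivalent countable summands, forming a family of limits indexed by $2^\omega$, and thinning this family by the $\Delta$-system lemma and several counting arguments \cite[Theorem~4.5]{HPS}. We keep the idea of summing small solutions of linear systems, but we arrange for the discarded summands to contain a \emph{dense} set of solutions of every finite homogeneous system. Any solution can then be made small without changing its other coordinates, and a single series yields an element of infinite support. This final contradiction is Chase's \cite[Theorem~1.2]{Chase62}. The dense summand plays the role that the direct sum plays in the classical proof that a countable product modulo the direct sum is algebraically compact~\cite{Hulanicki}.

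For the multiplicities, \cite{HPS} puts quotient topologies on pp-definable subgroups, proves an index theorem for ascending unions of them, and attaches to each point of $\cC$ an ascending union that separates it from the other points. We take from~\cite{HPS} the use of the theorems of Pettis and Mycielski, but need none of these constructions. If a point $W$ occurs fewer than $\cont$ times, the sum of the other indecomposable summands has index less than $\cont$. By Baire category, it then realizes the pp-type of a nonzero element of $W$, which is impossible.

The proof makes no appeal to the Baur--Monk theorem, Sabbagh's theorem or pure-injective hulls, and assumes no result of~\cite{HPS}. Apart from the basic properties of pp-formulae, the Ziegler topology and elementary submodules, we quote only the textbook Facts~\ref{fact_modules}, \ref{fact_dst} and~\ref{fact_metric}, all of which the original proof also uses.

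\smallskip
\noindent\emph{Conventions.} The ring $R$ is countable and has an identity, and modules are unital left $R$-modules. Indecomposable modules, and the summands $A_i$ of a given decomposition, are nonzero. Direct powers are written $M^I$, direct sums of copies are written $M^{(I)}$, and $\cont=2^{\aleph_0}$. All direct sums are algebraic: their projections need not be continuous.

\section{Preliminaries: the model theory of modules}\label{sec_prelim}

Everything in this section is standard; see~\cite{Prest,Ziegler}.

\subsection{Positive-primitive formulae}

By a \textbf{system} we mean a finite system $\alpha$ of homogeneous $R$-linear equations, and $\alpha(M)$ is its group of solutions in a module $M$. A \textbf{pp-formula} has the form $\varphi(\mathbf u)=\exists\mathbf v\,\alpha(\mathbf u,\mathbf v)$ for a system $\alpha$, and defines a subgroup $\varphi(M)$ of $M^{|\mathbf u|}$. There are countably many pp-formulae. They are closed under conjunction, are preserved by homomorphisms, and commute with direct sums and products. The \textbf{pp-type} $\tp^+(M,a)$ is the set of pp-formulae in one free variable satisfied by $a\in M$. It is unchanged if $M$ is replaced by a direct summand containing $a$.

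Two pp-formulae in the same free variables form a \textbf{pp-pair} $F=\varphi/\psi$. We put $F(M)=\varphi(M)/(\varphi\wedge\psi)(M)$, call $|F(M)|$ the index of $F$ in $M$, and say that $F$ \emph{vanishes} on $M$ if $F(M)=0$. The functor $F$ also commutes with direct sums and products.

\subsection{Pure-injective modules}

A submodule $M\subseteq N$ is \textbf{pure} if $\varphi(M)=M^{|\mathbf u|}\cap\varphi(N)$ for all pp-formulae $\varphi(\mathbf u)$; elementary submodules are pure. A module is \textbf{pure-injective} if it is a direct summand of every module in which it is pure. This property passes to direct summands. If all direct sums of copies of $M$ are pure-injective, then $M$ is \textbf{$\Sigma$-algebraically compact}.

\begin{fact}\label{fact_modules}\leavevmode
\begin{enumerate}[(1)]
\item A module $M$ is $\Sigma$-algebraically compact if and only if the subgroups $\varphi(M)$, for pp-formulae $\varphi$ in one free variable, satisfy the DCC. Such a module is a direct sum of indecomposable modules \textup{(\cite{Garavaglia,Zimmermann}; see \cite[\S4.4]{Prest})}.
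\item If $N$ is pure-injective and $\tp^+(M,a)\subseteq\tp^+(N,b)$, then some homomorphism $M\to N$ sends $a$ to $b$ \textup{\cite[Corollary~3.3]{Ziegler}}.
\item The endomorphism ring of an indecomposable pure-injective module is local \textup{\cite[Theorem~4.3]{Ziegler}}.
\end{enumerate}
\end{fact}

The usual Krull--Schmidt--Azumaya argument lets us detect an indecomposable summand from a single element.

\begin{lemma}\label{lem_detect}
Let $W$ and $N=\bigoplus_{j\in J}N_j$ be pure-injective, with $W$ and all $N_j$ indecomposable. If $\tp^+(W,w)=\tp^+(N,a)$ for some $0\neq w\in W$ and $a\in N$, then $W\cong N_j$ for some $j$.
\end{lemma}

\begin{proof}
Fact~\ref{fact_modules}(2) gives $f\colon W\to N$ and $g\colon N\to W$ with $f(w)=a$ and $g(a)=w$. Let $e_j\colon N\to N$ be the projection onto $N_j$, and let $J_0$ be the finite support of $a$. The endomorphism $1-\sum_{j\in J_0}ge_jf$ of $W$ kills $w$, so it is not a unit. As $\End(W)$ is local, some $ge_jf$ is a unit. Then $e_jf\colon W\to N_j$ is a split embedding, and it is onto because $N_j$ is indecomposable.
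\end{proof}

\subsection{The Ziegler spectrum}

The space $\Zg(R)$ consists of the indecomposable pure-injective modules, up to isomorphism. The sets $\Op(F)=\{W:F(W)\neq0\}$, for pp-pairs $F$, form a basis of open sets \cite[Theorem~4.9]{Ziegler}. For a module $M$, let $\Cl(M)$ be the closed set obtained by removing $\Op(F)$ for every $F$ that vanishes on $M$. Thus
\begin{equation}\label{eq_transfer}
\varphi(M)\subseteq\psi(M)\quad\Longrightarrow\quad\varphi(W)\subseteq\psi(W)\ \text{ for all }W\in\Cl(M).
\end{equation}
If $\cC$ is closed, then $F$ vanishes on $M_\cC=\bigoplus_{W\in\cC}W$ exactly when $\Op(F)$ misses $\cC$, so $\Cl(M_\cC)=\cC$. The closed set $\cC$ is \textbf{totally transcendental} if $M_\cC$ is $\Sigma$-algebraically compact. In part~(2) of the next lemma we follow the argument of \cite[Lemma~2.8]{HPS}.

\begin{lemma}\label{lem_tt}
Let $M$ be $\Sigma$-algebraically compact and let $\cC=\Cl(M)$.
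\begin{enumerate}[(1)]
\item For every $W\in\cC$ and $w\in W$, there is a pp-formula $\varphi(u)$ such that $\tp^+(W,w)=\{\psi:\varphi(M)\subseteq\psi(M)\}$.
\item The module $M_\cC$ is $\Sigma$-algebraically compact and countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\varphi\in\tp^+(W,w)$ with $\varphi(M)$ minimal. If $\psi$ belongs to this type, then so does $\varphi\wedge\psi$, and minimality gives $\varphi(M)\subseteq\psi(M)$. The converse follows from~\eqref{eq_transfer}.

\smallskip\noindent
(2) For any pp-formulae $\varphi_n(u)$, the chain defined by the conjunctions $\varphi_0\wedge\dots\wedge\varphi_n$ stabilizes in $M$, hence in $M_\cC$ by~\eqref{eq_transfer}. So $M_\cC$ and each $W\in\cC$ have the DCC. A countable elementary submodule of $W$ is nonzero, is pure and inherits the DCC. It is therefore a direct summand, and so equals $W$. Finally, pick a nonzero element in each point of $\cC$. By Lemma~\ref{lem_detect} these elements have distinct pp-types, and by (1) there are only countably many such types. Hence $\cC$ is a countable set of countable modules.
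\end{proof}

\section{The model theory of Polish modules}\label{sec_polish}

A \textbf{Polish $R$-module} is a module $A$ with a Polish group topology in which multiplication by each $r\in R$ is continuous. For every system $\alpha$, the group $\alpha(A)$ is then closed in a finite power of $A$, and so is itself a Polish group.

\subsection{Bins and the Polish unlimited theory}

\begin{definition}[{\cite[\S3.2]{HPS}}]
Let $A$ be any module. The theory $\Th_\Pun(A)$ says of each pp-pair $F$ that it vanishes if $F(A)$ is countable, and that it has infinite index otherwise. Its closed set $\Cl(\Th_\Pun(A))$ consists of the points on which all pairs of the first kind vanish. A \textbf{bin} of $A$ is a countable $B\preccurlyeq A$ such that $F(B)\to F(A)$ is an isomorphism whenever $F(A)$ is countable.
\end{definition}

\begin{observation}\label{obs_bin}
Let $A=B\oplus U$ with $B\preccurlyeq A$ countable. Then
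\[
B\text{ is a bin}\iff U\text{ is Polish unlimited}\iff U\models\Th_\Pun(A),
\]
and in this case $\Cl(U)=\Cl(\Th_\Pun(A))$. Indeed, $F(A)=F(B)\oplus F(U)$ is countable exactly when $F(U)$ is. So each of the three conditions says that the pairs vanishing on $U$ are those with $F(A)$ countable.
\end{observation}

\subsection{Meager subgroups}

\begin{fact}\label{fact_dst}\leavevmode
\begin{enumerate}[(1)]
\item In Polish spaces, closed sets are analytic, continuous images and preimages of analytic sets are analytic, and analytic sets have the Baire property \textup{\cite[14.4, 21.6]{Kechris}}.
\item \textup{(Pettis)} If a subset $X$ of an abelian Polish group is nonmeager and has the Baire property, then $X-X$ is a neighborhood of $0$ \textup{\cite[9.9]{Kechris}}.
\item \textup{(Mycielski)} If $X$ is a nonempty Polish space without isolated points, an equivalence relation that is meager in $X\times X$ has $\cont$ classes \textup{\cite[19.1]{Kechris}}.
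\end{enumerate}
\end{fact}

We use these results only through the following well-known consequence; compare \cite[Theorem~3.14]{HPS}.

\begin{lemma}\label{lem_category}
Let $H$ be a subgroup of an abelian Polish group $G$.
\begin{enumerate}[(1)]
\item If $H$ is analytic and $[G:H]>\aleph_0$, then $H$ is meager.
\item If $[G:H]<\cont$, then $H$ is nonmeager, whether or not it is analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonmeager analytic subgroup is open by Pettis' theorem, so it has countable index by separability.

\smallskip\noindent
(2) Suppose that $H$ is meager. Then so is $\{0\}$, and $G$ has no isolated points. Congruence modulo $H$ is the image of the meager set $H\times G$ under the homeomorphism $(x,y)\mapsto(x+y,y)$ of $G\times G$. By Mycielski's theorem, $[G:H]=\cont$.
\end{proof}

\subsection{The multiplicities}

\begin{proof}[Proof of Theorem~\ref{thm_mult}]
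Every indecomposable direct summand of $U$ lies in $\cC=\Cl(U)$. So Fact~\ref{fact_modules}(1) gives
\[
U=\bigoplus_{W\in\cC}W^{(\lambda_W)},\qquad 0\leq\lambda_W\leq|A|\leq\cont.
\]
Suppose that $\lambda_W<\cont$ for some $W\in\cC$, and let $N$ be the sum of the terms $V^{(\lambda_V)}$ with $V\neq W$. Then $A/N\cong B\oplus W^{(\lambda_W)}$. As $W$ is countable by Lemma~\ref{lem_tt}(2), we have $[A:N]<\cont$.

\smallskip\noindent
Fix $0\neq w\in W$ and put $p=\tp^+(W,w)$. By Lemma~\ref{lem_tt}(1), there is a pp-formula $\varphi(u)=\exists\mathbf v\,\alpha(u,\mathbf v)$ with
\begin{equation}\label{eq_type}
p=\{\psi:\varphi(U)\subseteq\psi(U)\}.
\end{equation}
Let $G$ be the Polish group $\alpha(A)$, and let $\pi\colon G\to A$ send a solution to its first entry. This is a continuous group homomorphism with image $\varphi(A)$.

\smallskip\noindent
Consider a pp-formula $\psi(u)\notin p$. By~\eqref{eq_type}, the group $(\varphi/\psi)(U)$ is nonzero, hence uncountable because $U$ is Polish unlimited. So the subgroup $\pi^{-1}(\psi(A))$, whose index in $G$ is $|(\varphi/\psi)(A)|$, has uncountable index. It is analytic, since $\psi(A)$ is a projection of a closed set. By Lemma~\ref{lem_category}(1), it is meager in $G$.

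\smallskip\noindent
On the other hand, $\pi^{-1}(N)$ has index less than $\cont$ in $G$. By Lemma~\ref{lem_category}(2), it is not covered by these countably many meager subgroups. Hence there is
\[
a\in\bigl(N\cap\varphi(A)\bigr)\setminus\bigcup_{\psi\notin p}\psi(A).
\]
The pp-type of $a$ is the same in $N$, $U$ and $A$. It contains $p$ by~\eqref{eq_type}, and it contains no other formula. Since $N$ is a direct summand of $U$, it is pure-injective, and Lemma~\ref{lem_detect} shows that $W$ occurs in its given decomposition. This contradicts the definition of $N$. Thus $\lambda_W=\cont$ for every $W\in\cC$.
\end{proof}

\begin{corollary}\label{cor_power}
If $M$ is countable and $\Sigma$-algebraically compact, then $M^\omega\cong(M_{\Cl(M)})^{(\cont)}$. In particular, for every totally transcendental closed set $\cC$, the module $M_\cC$ is countable and $(M_\cC)^\omega\cong(M_\cC)^{(\cont)}$.
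\end{corollary}

\begin{proof}
The product of discrete topologies makes $M^\omega$ a Polish module. Since pp-formulae and pp-pairs commute with products, $M^\omega$ has the DCC, is Polish unlimited, and satisfies $\Cl(M^\omega)=\Cl(M)$. Apply Theorem~\ref{thm_mult} with $B=0$. For the second assertion take $M=M_\cC$, which has $\Cl(M)=\cC$ and is countable by Lemma~\ref{lem_tt}(2).
\end{proof}

\section{The DCC criterion}

\begin{fact}[{\cite[9.1]{Kechris} and \cite{Klee}}]\label{fact_metric}
The topology of an abelian Polish group is induced by a complete translation-invariant metric $d$.
\end{fact}

Write $\|a\|=d(a,0)$. Then $\|a+b\|\leq\|a\|+\|b\|$, so every series $\sum_n c_n$ with $\|c_n\|\leq2^{-n}$ converges.

\begin{proof}[Proof of Theorem~\ref{thm_dcc}]
For a pp-pair $F$, put $S_F=\{i\in I:F(A_i)\neq0\}$. For each system $\alpha$, fix a countable dense subset of $\alpha(A)$. Let $I_0$ be the union of the supports of all entries of tuples in these dense sets, together with all those $S_F$ that are countable. Then $I_0$ is countable. Given a countable $I_1\supseteq I_0$, write $A=B\oplus U$ with $B=\bigoplus_{i\in I_1}A_i$. We have:
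\begin{enumerate}[(a)]
\item $\alpha(B)$ is dense in $\alpha(A)$ for every system $\alpha$;
\item $S_F\setminus I_1$ is empty or uncountable for every pp-pair $F$.
\end{enumerate}
By (b), $U$ is Polish unlimited.

\smallskip\noindent
Suppose that $\varphi_0(U)\supsetneq\varphi_1(U)\supsetneq\cdots$ for pp-formulae $\varphi_n$ in one free variable. After replacing $\varphi_n$ by $\varphi_0\wedge\dots\wedge\varphi_n$ and renaming variables, we may write
\[
\varphi_n(u_0)=\exists u_1\dots u_{k_n}\ \alpha_n(u_0,\dots,u_{k_n}),
\]
where $k_n\leq k_{n+1}$ and every equation of $\alpha_n$ belongs to $\alpha_{n+1}$. Let $G_n\subseteq A^\omega$ consist of the sequences whose first $k_n+1$ entries solve $\alpha_n$. The $G_n$ form a descending chain of closed subgroups, and $\varphi_n(A)$ is the set of first entries of elements of $G_n$.

\smallskip\noindent
By (b), applied to the pairs $\varphi_n/\varphi_{n+1}$, we can choose distinct indices $i_n\notin I_1$ and elements
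\[
a_n\in\varphi_n(A_{i_n})\setminus\varphi_{n+1}(A_{i_n}).
\]
Extend $a_n$ to a tuple in $\alpha_n(A)$. By (a), we can subtract a tuple in $\alpha_n(B)$ so that every entry of the difference has norm at most $2^{-n}$. Padding with zeros gives $\mathbf c_n\in G_n$, whose first entry $c_n$ lies in $a_n+B$. Each series $\sum_{m\geq n}\mathbf c_m$ converges entrywise, and its partial sums lie in the closed group $G_n$. Hence
\[
t_n:=\sum_{m\geq n}c_m\in\varphi_n(A).
\]
Now apply the projection $e_n\colon A\to A_{i_n}$ to the \emph{finite} sum $t_0=c_0+\dots+c_n+t_{n+1}$. It kills $c_0,\dots,c_{n-1}$, sends $c_n$ to $a_n$, and preserves $\varphi_{n+1}$. Therefore
\[
e_n(t_0)\in a_n+\varphi_{n+1}(A_{i_n}),
\]
and this coset does not contain $0$. So $t_0$ has a nonzero coordinate at every $i_n$, which is impossible in a direct sum. Thus $U$ has the DCC, and it is $\Sigma$-algebraically compact by Fact~\ref{fact_modules}(1).
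\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $A$ is Polish. For $J\subseteq I$, write $A_J=\bigoplus_{i\in J}A_i$; this module is countable when $J$ is. Let $J_0$ be the countable set $I_0$ of Theorem~\ref{thm_dcc}. Using the L\"owenheim--Skolem theorem, choose recursively countable $E_n\preccurlyeq A$ and countable $J_{n+1}\supseteq J_n$ with
\[
A_{J_n}\subseteq E_n\subseteq A_{J_{n+1}}.
\]
Put $I_1=\bigcup_nJ_n$ and $I_2=I\setminus I_1$. Then $B=A_{I_1}=\bigcup_nE_n$ is a countable elementary submodule of $A$. By Theorem~\ref{thm_dcc}, $U=A_{I_2}$ is Polish unlimited and $\Sigma$-algebraically compact. Observation~\ref{obs_bin} gives (1). Theorem~\ref{thm_mult} gives (2) for $\cC=\Cl(U)$, which is totally transcendental by Lemma~\ref{lem_tt}(2).

\smallskip\noindent
Conversely, suppose that (1) and (2) hold for some partition and some totally transcendental closed set $\cC$. By Corollary~\ref{cor_power}, $M_\cC$ is countable and $U\cong(M_\cC)^\omega$. So $A\cong B\times(M_\cC)^\omega$ is a countable product of countable discrete modules, and the product topology makes it a Polish module. Finally, Observation~\ref{obs_bin} and (2) give
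\[
\Cl(\Th_\Pun(A))=\Cl(U)=\Cl(M_\cC)=\cC.\qedhere
\]
\end{proof}

We also recover the other formulations given in~\cite{HPS}. Recall that a Polish group is \emph{non-Archimedean} if its open subgroups form a neighborhood basis at $0$.

\begin{corollary}
A module has both a Kaplansky decomposition and a Polish module topology if and only if it is isomorphic to $B\oplus M^\omega$, with $B$ and $M$ countable and $M$ $\Sigma$-algebraically compact. The topology can then be chosen non-Archimedean.
\end{corollary}

\begin{proof}
For the forward implication take $M=M_\cC$ in Theorem~\ref{thm_main}. Conversely, $B\oplus M^\omega$ has a Kaplansky decomposition by Corollary~\ref{cor_power} and Lemma~\ref{lem_tt}(2), and its product topology is Polish and non-Archimedean.
\end{proof}

\end{document}
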